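\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the fractional Li-Yau inequality]{A short proof of the Li-Yau inequality for the fractional heat equation via a midpoint estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of Weber and Zacher on non-local Li-Yau inequalities: the reduction to the heat kernel, and the estimate $(-\Delta)^{\beta/2}(\log u)\le C_{LY}/t$, with the optimal constant, for positive solutions of the fractional heat equation. The latter is obtained by integrating an elementary pointwise bound for the second differences of $\log u$. The argument needs neither the reduction principle nor the known estimates for the fractional heat kernel and its derivatives. We also show that the pointwise bound persists for general symmetric jump kernels on $\R^d$ and $\Z^d$.
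\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Li-Yau inequality, fractional Laplacian, heat kernel, subordination, log-convexity

\noindent\textbf{MSC(2020):} 35R11, 35K08, 60G51

\section{Introduction}
Li and Yau \cite{LY} proved that positive solutions of the heat equation on a complete $d$-dimensional Riemannian manifold of non-negative Ricci curvature satisfy
\begin{equation}\label{eq:classical}
-\Delta(\log u)\le \frac{d}{2t},\quad t>0.
\end{equation}
In $\R^d$ there is a familiar elementary reason for this. By the Cauchy-Schwarz inequality, mixtures of log-convex functions are log-convex. Hence $\log u+|x|^2/(4t)$ is convex in $x$. This is the flat case of Hamilton's matrix estimate \cite{Ham}, and \eqref{eq:classical} is its trace.

Garofalo \cite{Gar} asked for a counterpart of \eqref{eq:classical} for the fractional Laplacian. Weber and Zacher found one by way of a general reduction principle \cite[Theorem 2.4]{WZ}, which transfers a Li-Yau inequality from the heat kernel of a non-local operator to positive solutions. They deduced in \cite[Theorem 3.2]{WZ} that
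\begin{equation}\label{eq:LYintro}
(-\Delta)^{\frac\beta2}(\log u)\le \frac{C_{LY}(\beta,d)}{t}
\end{equation}
for positive strong solutions of the fractional heat equation of order $\beta\in(0,2)$, where $C_{LY}(\beta,d)$ is the best constant for the heat kernel $G$. See also the recent lecture notes \cite{Zac}. The proof starts from the representation $u=G(t,\cdot)\ast u_0$ of \cite{BPSV} and has three further parts. The reduction principle is derived from a non-local chain rule and an integral inequality for its remainder term. Its hypotheses are checked by means of the two-sided bounds for $G$ from \cite{BG} and the bound for $\partial_tG$ from \cite{VPQR}. Finally, $C_{LY}$ is shown to be finite by a Taylor expansion, using decay estimates for $\nabla G$ and $\nabla^2G$ from \cite{KL}.

The work closest to ours is due to H.~Li \cite{Li}, who proved that $C_{LY}(\beta,d)\to d/2$ as $\beta\to2$. From Bochner's subordination formula he obtained that $\log(G(1,0)/G(1,x))$ is a concave and subadditive function of $|x|^2$. He concluded that the second differences of $\log G$ are extremal at the origin, which identifies $C_{LY}$ as a single integral \cite[Lemma 2.1 and Proposition 2.2]{Li}. Combined with a lower bound for the tail of $G$, this can replace the third part of the original proof, while the first two parts stay as they are. This is the shortest route to \eqref{eq:LYintro} that we can assemble from the literature.

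The aim of this note is to dispense with the first two parts, and with all the quoted kernel bounds. We imitate the Euclidean argument for \eqref{eq:classical} and prove the midpoint estimate
\begin{equation}\label{eq:midintro}
\frac{\sqrt{u(t,x+h)\,u(t,x-h)}}{u(t,x)}\ge\frac{G(t,h)}{G(t,0)}
\end{equation}
directly for the solution, by one application each of the inequalities of Cauchy-Schwarz and Chebyshev. Taking logarithms and integrating in $h$ gives \eqref{eq:LYintro}. The integral is finite because of the equally elementary inequality $G(2,\sqrt2\,x)\le 2G(1,x)$. Since \eqref{eq:midintro} holds for each $h$ separately, no singular integral or time derivative has to be exchanged with the convolution, and no chain rule is needed. We stress that the case $u=G$ of \eqref{eq:midintro}, the resulting formula for $C_{LY}$, and the use of subordination in this problem are due to \cite{Li}.

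The reduction principle is thus no longer needed for \eqref{eq:LYintro}, but it applies to many other operators, so we also prove it in full generality. Here the underlying convexity is the one used in \cite{WZ}. The simplification is a normalization that turns the whole proof into one application of Jensen's inequality and removes one hypothesis.

Section \ref{sec:reduction} treats the reduction principle. Section \ref{sec:fractional}, which can be read on its own, contains the complete proof of \eqref{eq:LYintro}. Section \ref{sec:symmetric} is a supplement, not used in either proof, in which \eqref{eq:midintro} is extended to operators for which subordination is not available.

\section{The reduction principle via Jensen's inequality}\label{sec:reduction}
Let $M$ be a metric space and, for each $x\in M$, let $k(x,\cdot)$ be a $\sigma$-finite Borel measure on $M\setminus\{x\}$. We put
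\begin{equation}\label{eq:L}
Lf(x)=\lim_{\varepsilon\to0^+}\int_{M\setminus B_\varepsilon(x)}\big(f(z)-f(x)\big)\,k(x,\mathrm{d}z)
\end{equation}
and say that $Lf(x)$ exists if these integrals converge absolutely and have a finite limit. This includes the case of a non-singular integral. Clearly, $Lf(x)$ is linear in $f$ and vanishes on constants. By monotone convergence,
\begin{equation}\label{eq:Lpos}
Lf(x)=\int_{M\setminus\{x\}}f(z)\,k(x,\mathrm{d}z)\qquad\text{if } f\ge0 \text{ and } f(x)=0,
\end{equation}
where the left-hand side exists precisely when the right-hand side is finite.

Let $u:[0,T)\times M\to(0,\infty)$ be $C^1$ in $t\in(0,T)$ and solve $\partial_tu=Lu$ on $(0,T)\times M$. With $u_0=u(0,\cdot)$, the assumptions of \cite{WZ} are the following. There are a $\sigma$-finite Borel measure $\mu$ on $M$ and a function $p:(0,T)\times M\times M\to(0,\infty)$, differentiable in $t$, such that for every $(t,x)\in(0,T)\times M$:
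\begin{itemize}
\item[(A1)] $p(t,x,\cdot)$ is measurable, $p(t,\cdot,\cdot)$ is product measurable on $(M\setminus\{x\})\times M$, we have $\partial_tp(t,x,y)=L(p(t,\cdot,y))(x)$ for $\mu$-a.e.\ $y$, and $u(t,x)=\int_Mp(t,x,y)u_0(y)\dd\mu(y)$;
\item[(A2)] $\partial_tu(t,x)=\int_M\partial_tp(t,x,y)u_0(y)\dd\mu(y)$.
\end{itemize}
The next result is \cite[Theorem 2.4]{WZ}, except that the existence of $L(\log u)$ is now part of the conclusion.

\begin{theorem}\label{thm:reduction}
Assume (A1) and (A2), and let $(t,x)\in(0,T)\times M$ and $\varphi(t,x)\in\R$. Suppose that for $\mu$-a.e.\ $y$ the expression $L(\log p(t,\cdot,y))(x)$ exists and
\[
-L(\log p(t,\cdot,y))(x)\le\varphi(t,x).
\]
Then $L(\log u(t,\cdot))(x)$ exists and $-L(\log u(t,\cdot))(x)\le\varphi(t,x)$.
\end{theorem}

\begin{proof}
We normalize at the point $x$ by setting
\[
f=\frac{u(t,\cdot)}{u(t,x)},\qquad f_y=\frac{p(t,\cdot,y)}{p(t,x,y)},\qquad \mathrm{d}\pi(y)=\frac{p(t,x,y)u_0(y)}{u(t,x)}\dd\mu(y).
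\]
By (A1), $\pi$ is a probability measure and $f=\int f_y\dd\pi(y)$. By (A2) and the equations for $u$ and $p$, we have $Lf(x)=\int Lf_y(x)\dd\pi(y)$. The function $F(r)=r-1-\log r$ is convex and non-negative on $(0,\infty)$, and $F(1)=0$. Thus Jensen's inequality, Tonelli's theorem and \eqref{eq:Lpos} give
\begin{align*}
\int_{M\setminus\{x\}}F(f(z))\,k(x,\mathrm{d}z)&\le\int_M\int_{M\setminus\{x\}}F(f_y(z))\,k(x,\mathrm{d}z)\dd\pi(y)\\
&=\int_M\big(Lf_y(x)-L(\log f_y)(x)\big)\dd\pi(y)\le Lf(x)+\varphi(t,x).
\end{align*}
The left-hand side is therefore finite and equals $L(F(f))(x)$. As $\log f=f-1-F(f)$, it follows that $-L(\log f)(x)=L(F(f))(x)-Lf(x)$ exists and is at most $\varphi(t,x)$.
\end{proof}

\section{A direct proof for the fractional heat equation}\label{sec:fractional}
Let $\beta\in(0,2)$ and $d\ge1$. We consider
\begin{equation}\label{eq:FHE}
\partial_tu+(-\Delta)^{\frac\beta2}u=0\quad\text{in }(0,T)\times\R^d,
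\end{equation}
where
\begin{equation}\label{eq:fraclap}
(-\Delta)^{\frac\beta2}f(x)=\lim_{\varepsilon\to0^+}\frac12\int_{|h|\ge\varepsilon}\big(2f(x)-f(x+h)-f(x-h)\big)\dd\kappa(h)
\end{equation}
with $\mathrm{d}\kappa(h)=c_{\beta,d}|h|^{-d-\beta}\dd h$ and $c_{\beta,d}=2^\beta\pi^{-d/2}\Gamma(\frac{d+\beta}2)/|\Gamma(-\frac\beta2)|$. The heat kernel is
\begin{equation}\label{eq:G}
G(t,x)=(2\pi)^{-d}\int_{\R^d}e^{ix\cdot\xi-t|\xi|^\beta}\dd\xi=t^{-\frac d\beta}\Phi\big(t^{-\frac1\beta}x\big),\qquad\Phi=G(1,\cdot).
\end{equation}
In particular, $\Phi$ is smooth and even.

We quote two facts. The first is the representation theorem from which \cite{WZ} starts as well. A \emph{strong solution} is a function $u\in C([0,T)\times\R^d)$ with $\partial_tu\in C((0,T)\times\R^d)$ that satisfies \eqref{eq:FHE} at every point. By \cite{BPSV}, every non-negative strong solution is of the form
\begin{equation}\label{eq:Widder}
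u(t,x)=\int_{\R^d}G(t,x-y)\,u(0,y)\dd y.
\end{equation}
The second is the existence of the one-sided stable laws, that is, of probability measures $\eta_t$ on $(0,\infty)$ with $\int e^{-\lambda s}\dd\eta_t(s)=e^{-t\lambda^{\beta/2}}$ for all $\lambda\ge0$, see \cite[Section XIII.6]{Fel}. Note that $\eta_2=\eta_1\ast\eta_1$. Taking $\lambda=|\xi|^2$ and inserting this into \eqref{eq:G} gives Bochner's subordination formula
\begin{equation}\label{eq:sub}
G(t,x)=\int_0^\infty g_s(x)\dd\eta_t(s),\qquad g_s(x)=(4\pi s)^{-\frac d2}e^{-\frac{|x|^2}{4s}}.
\end{equation}
In particular, $0<G(t,x)<G(t,0)$ for $x\ne0$.

We begin with the midpoint estimate.

\begin{lemma}\label{lem:mid}
Let $t>0$ and $w(x)=\int_{\R^d}G(t,x-y)\dd\rho(y)$, where $\rho$ is a $\sigma$-finite Borel measure. Then
\begin{equation}\label{eq:mid}
\sqrt{w(x+h)\,w(x-h)}\ge\frac{G(t,h)}{G(t,0)}\,w(x),\qquad x,h\in\R^d.
\end{equation}
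\end{lemma}

\begin{proof}
By \eqref{eq:sub}, $G(t,z)/G(t,0)=\int e^{-|z|^2/(4s)}\dd\nu(s)$ with the probability measure $\mathrm{d}\nu(s)=g_s(0)\dd\eta_t(s)/G(t,0)$. Hence
\[
\frac{\sqrt{w(x+h)\,w(x-h)}}{G(t,0)}\ge\iint e^{-\frac{|x-y|^2}{4s}}e^{-\frac{|h|^2}{4s}}\dd\nu(s)\dd\rho(y)\ge\int\frac{G(t,x-y)}{G(t,0)}\,\frac{G(t,h)}{G(t,0)}\dd\rho(y).
\]
The first step is the Cauchy-Schwarz inequality for $\nu\otimes\rho$, together with $|z+h|^2+|z-h|^2=2|z|^2+2|h|^2$. The second is Chebyshev's inequality $\int ab\dd\nu\ge\int a\dd\nu\int b\dd\nu$ for bounded non-decreasing functions $a,b$ of $s$, which follows by integrating $(a(s)-a(s'))(b(s)-b(s'))\ge0$.
\end{proof}

Next we check that the logarithm of the factor in \eqref{eq:mid} is integrable. We use a device familiar from the theory of stable laws, namely comparing a sum with its larger summand.

\begin{lemma}\label{lem:finite}
The function $\psi=\log(\Phi(0)/\Phi)\ge0$ satisfies $0<\int_{\R^d}\psi\dd\kappa<\infty$.
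\end{lemma}

\begin{proof}
The function $\psi$ is smooth and even, and vanishes exactly at $0$. So the integral is positive, and $\psi(h)=O(|h|^2)$ as $h\to0$. It remains to show that $\psi(h)=O(\log|h|)$ as $|h|\to\infty$.

If $s\ge s'>0$, then $s\le s+s'\le2s$ and hence $g_{s+s'}(\sqrt2\,h)\le g_s(h)$. Thus $g_{s+s'}(\sqrt2\,h)\le g_s(h)+g_{s'}(h)$ for all $s,s'>0$. Integration against $\eta_1\otimes\eta_1$ yields $G(2,\sqrt2\,h)\le2G(1,h)$, which by \eqref{eq:G} means
\[
\psi(h)\le\psi(\theta h)+\Big(1+\frac d\beta\Big)\log2,\qquad\theta=2^{\frac12-\frac1\beta}<1.
\]
After $O(\log|h|)$ iterations the argument lies in the unit ball, where $\psi$ is bounded.
\end{proof}

We can now prove \cite[Theorem 3.2]{WZ}. The constant in that theorem is
\begin{equation}\label{eq:CLY}
C_{LY}(\beta,d)=\sup_{y\in\R^d}\frac12\int_{\R^d}\log\frac{\Phi(y)^2}{\Phi(y+h)\,\Phi(y-h)}\dd\kappa(h).
\end{equation}

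\begin{theorem}\label{thm:LY}
We have $C_{LY}(\beta,d)=\int_{\R^d}\psi\dd\kappa\in(0,\infty)$. If $u:[0,T)\times\R^d\to(0,\infty)$ is a strong solution of \eqref{eq:FHE}, then $(-\Delta)^{\beta/2}(\log u(t,\cdot))(x)$ exists at every $(t,x)\in(0,T)\times\R^d$, and
\[
(-\Delta)^{\frac\beta2}(\log u(t,\cdot))(x)\le\frac{C_{LY}(\beta,d)}{t}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:mid} with $t=1$ and $\rho=\delta_0$, the integrand in \eqref{eq:CLY} is at most $2\psi(h)$, and equality holds for $y=0$. Together with Lemma \ref{lem:finite}, this proves the first claim.

By \eqref{eq:Widder}, Lemma \ref{lem:mid} also applies to $w=u(t,\cdot)$. Using $\log r\le r-1$ on the left and \eqref{eq:mid} on the right, we get
\begin{equation}\label{eq:sandwich}
\frac{2w(x)-w(x+h)-w(x-h)}{w(x)}\le\log\frac{w(x)^2}{w(x+h)\,w(x-h)}\le2\psi\big(t^{-\frac1\beta}h\big).
\end{equation}
The right-hand side is non-negative, and by scaling its $\kappa$-integral is $2C_{LY}(\beta,d)/t$. The integrals of the left-hand side over $\{|h|\ge\varepsilon\}$ have a finite limit, because $u$ solves \eqref{eq:FHE}. Hence the middle term is $\kappa$-integrable, with integral at most $2C_{LY}(\beta,d)/t$. In view of \eqref{eq:fraclap}, this is the assertion.
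\end{proof}

\begin{remark}\label{rem:pv}
(i) Nothing changes if $-(-\Delta)^{\beta/2}$ is defined by the one-sided principal value \eqref{eq:L}. Indeed, by \eqref{eq:sandwich},
\[
-2\psi\big(t^{-\frac1\beta}h\big)-\frac{w(x-h)}{w(x)}\le\log\frac{w(x+h)}{w(x)}\le\frac{w(x+h)}{w(x)}.
\]
Both bounds are $\kappa$-integrable on $\{|h|\ge\varepsilon\}$, since $w>0$ and $(-\Delta)^{\beta/2}w(x)$ exists. So the one-sided truncated integrals converge absolutely, and they agree with the symmetric ones because $\kappa$ is symmetric.

(ii) The constant cannot be lowered. For the strong solution $u(t,x)=G(t+\delta,x)$ with $\delta>0$, we have $(-\Delta)^{\beta/2}(\log u(t,\cdot))(0)=C_{LY}(\beta,d)/(t+\delta)$.
\end{remark}

\section{Extension to symmetric jump kernels and the discrete case}\label{sec:symmetric}
Let either $M=\widehat M=\R^d$, or $M=\Z^d$ and $\widehat M=\R^d/2\pi\Z^d$. Let $\kappa$ now be any symmetric measure on $M\setminus\{0\}$ with $\int\min\{1,|h|^2\}\dd\kappa(h)<\infty$, and let $L$ be the operator \eqref{eq:L} with $k(x,A)=\kappa(A-x)$. Its symbol and heat kernel are
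\[
m(\xi)=\int\big(1-\cos(\xi\cdot z)\big)\dd\kappa(z),\qquad p_t(x)=(2\pi)^{-d}\int_{\widehat M}e^{ix\cdot\xi-tm(\xi)}\dd\xi.
\]
We fix $t>0$ and assume that $e^{-tm}\in L^1(\widehat M)$ and $p_t>0$.

The following inequality was proved by Regev and Stephens-Davidowitz \cite{RSD} for periodized Gaussians. Price \cite{Pri} showed that heat kernels on finite abelian Cayley graphs are limits of Gaussian lattice sums, so that they inherit it. Our proof uses the duplication of variables known from Ginibre's correlation inequalities \cite{Gin}.

\begin{lemma}\label{lem:general}
For all $x,h\in M$ we have $p_t(x)\,p_t(h)\le p_t(0)\sqrt{p_t(x+h)\,p_t(x-h)}$.
\end{lemma}

\begin{proof}
For $a,b\in\widehat M$ put $E(a,b)=e^{-tm(a-b)-tm(a+b)}$. The addition formula for the cosine gives
\[
E(a,b)=e^{-2tm(a)}e^{-2tm(b)}\exp\Big(2t\int\big(1-\cos(a\cdot z)\big)\big(1-\cos(b\cdot z)\big)\dd\kappa(z)\Big).
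\]
The integral is a Gram kernel, so $E$ is a positive semidefinite kernel by the Schur product theorem. The surjective homomorphism $(a,b)\mapsto(a-b,a+b)$ maps Lebesgue measure on $\widehat M^2$ to a constant multiple of itself. In particular, the continuous kernel $E$ is integrable, and therefore
\[
B(v,v')=\iint e^{iv\cdot a}e^{-iv'\cdot b}E(a,b)\dd a\dd b,\qquad v,v'\in M,
\]
is positive semidefinite too. The same substitution shows that $B(x+h,x-h)=c\,p_t(x)p_t(h)$ with a constant $c>0$. In particular, $B(v,v)=c\,p_t(v)p_t(0)$. The claim is now the inequality $|B(v,v')|^2\le B(v,v)B(v',v')$ for $v=x+h$ and $v'=x-h$.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that $\varphi(t)=\int\log(p_t(0)/p_t(h))\dd\kappa(h)$ is finite. Let $\rho$ be a $\sigma$-finite Borel measure on $M$ such that $w=p_t\ast\rho$ is positive and finite. If $Lw(x)$ exists, then so does $L(\log w)(x)$, and
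\[
-L(\log w)(x)\le\varphi(t).
\]
Equality holds for $\rho=\delta_0$ and $x=0$.
\end{theorem}

\begin{proof}
The Cauchy-Schwarz inequality and Lemma \ref{lem:general} yield
\[
\sqrt{w(x+h)\,w(x-h)}\ge\int_M\sqrt{p_t(x-y+h)\,p_t(x-y-h)}\dd\rho(y)\ge\frac{p_t(h)}{p_t(0)}\,w(x).
\]
Thus \eqref{eq:sandwich} holds with the right-hand side $2\log(p_t(0)/p_t(h))\ge0$. We integrate it exactly as in the proof of Theorem \ref{thm:LY} and Remark \ref{rem:pv}(i). The case of equality is the definition of $\varphi(t)$.
\end{proof}

\begin{remark}
On $\Z^d$ we have $p_t=e^{-t\|\kappa\|}\sum_{n\ge0}t^n\kappa^{\ast n}/n!$, where $\|\kappa\|<\infty$ is the total mass. Hence $te^{-t\|\kappa\|}\kappa(h)\le p_t(h)\le1$. All the assumptions on $p_t$ are therefore met if the support of $\kappa$ generates $\Z^d$ and $\sum_h\kappa(h)|\log\kappa(h)|<\infty$. This includes the kernels $\kappa(h)=|h|^{-1-\beta}$, $\beta>0$, on $\Z$, for which Li-Yau inequalities were derived from curvature-dimension conditions in \cite{KWZ}.
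\end{remark}

\end{document}
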